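\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\def\Cliff{\operatorname{Cliff}}
\def\gon{\operatorname{gon}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\mult{\operatorname{mult}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\Q{{\mathcal Q}}
\def\R{{\mathcal R}}

\begin{document}

\title[Exceptional curves in Kodaira dimension zero]{Exceptional curves on minimal surfaces of Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen and Lopez proved that the only exceptional curves on Enriques surfaces are plane quintics. We extend their classification to abelian and bielliptic surfaces, the remaining minimal surfaces of Kodaira dimension zero. The types that occur on bielliptic surfaces are exactly plane quintics, plane sextics and complete intersections of two cubics. On abelian surfaces exactly one more type occurs, of Clifford dimension $4$ and genus $14$.
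\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth irreducible complex projective curve of genus $g\geq4$. Its gonality $\gon C$ is the least degree of a pencil. Its Clifford index $\Cliff C$ is the least value of $\deg A-2h^0(A)+2$ over line bundles with $h^0(A),h^1(A)\geq2$, and its {\it Clifford dimension} $r$ is the least $\dim|A|$ among those attaining this value. By Coppens and Martens \cite{cm},
\[ \gon C-3\leq\Cliff C\leq\gon C-2. \]
Equality holds on the left precisely when $r\geq2$, and $C$ is then called {\it exceptional}.

Exceptional curves were classified on del Pezzo and $K3$ surfaces by Knutsen \cite{kn1,kn2}. On $K3$ surfaces every Clifford dimension occurs \cite{elms}. On Enriques surfaces, by the main theorem of Knutsen and Lopez \cite{kl}, only plane quintics occur. We extend that theorem to all minimal surfaces of Kodaira dimension zero other than $K3$ surfaces.

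\begin{thm}\label{main}
An exceptional curve on an Enriques, bielliptic or abelian surface is of one of the four types below. The table says whether some surface of the given class contains a curve of the given type.
\begin{center}\rm
\begin{tabular}{l|cc|ccc}
 & $r$ & $g$ & Enriques & bielliptic & abelian\\ \hline
plane quintic & 2 & 6 & yes & yes & yes\\
plane sextic & 2 & 10 & no & yes & yes\\
intersection of two cubics in $\PP^3$ & 3 & 10 & no & yes & yes\\
Clifford dimension $4$ & 4 & 14 & no & no & yes
\end{tabular}
\end{center}
\end{thm}

\begin{cor}
If $C$ is a smooth curve of genus at least $4$ on one of these surfaces and $C^2\neq10,18,26$, then $\Cliff C=\gon C-2$. None of the three values can be omitted.
\end{cor}

The Enriques column is \cite[Thm.~1.1]{kl}, together with the examples of Stagnaro and Umezu recalled there, and we do not reprove it. With \cite[Thm.~2]{kn2}, Theorem \ref{main} settles the problem for all minimal surfaces of Kodaira dimension zero. The conjecture of \cite{elms}, that $g=4r-2$ when $r\geq3$, is not assumed. It would give no bound on $r$, and curves of genus $4r-2$ are in fact the main difficulty.

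Linear series on curves in the primitive class of a general abelian surface were studied by Knutsen, Lelli-Chiesa and Mongardi \cite{klm} and by Bayer and Li \cite{bali}. The existence of plane sextics on abelian surfaces follows from \cite{klm}. Theorem \ref{main} makes no assumption on the surface or on the class of the curve.

We now describe the proof. If $A$ has degree $g-1$, Bogomolov's inequality says nothing about its Lazarsfeld--Mukai bundle. On an abelian surface we use the Fourier--Mukai transform instead. It was applied to Brill--Noether theory by Paris (see \cite[\S1]{klm}); see also \cite{hmm} for its use with symmetric curves. When the general twist of $A$ has no sections, the transform of $A$ lives on a curve in the dual surface with a point of multiplicity at least $r+1$. We construct such curves for $r\leq4$ and rule them out as transforms for $r\geq5$. The key step is to prove that the general twist has no sections (Proposition \ref{vanishing}).

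Section \ref{prel} contains preliminary results. Plane curves are treated in Section \ref{plane}, and the examples of Clifford dimensions $3$ and $4$ in Section \ref{low}. The other curves are excluded in Section \ref{half} if they are half-canonical, and in Section \ref{high} otherwise.

\section{Preliminary results}\label{prel}

We write $\sim$ and $\equiv$ for linear and numerical equivalence, and $B\leq A$ if $h^0(A-B)>0$.

\subsection{Exceptional curves}
For an exceptional curve $C$ we set $c=\Cliff C$ and fix a $g^r_d$, called $A$, computing the Clifford index and the Clifford dimension. Thus $d=c+2r$ and $\gon C=c+3$. We use the following known facts.
\begin{itemize}
\item[(E1)] $A$ is very ample. If $r=2$, then $C$ is a smooth plane curve of degree at least $5$. If $r=3$, it is a complete intersection of two cubics. Conversely, all such smooth curves are exceptional \cite{elms,ma}.
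\item[(E2)] $\gon C\geq2r$ and $g\geq2c+4$ \cite[Cor.~1.3, Prop.~2.1, proof of Prop.~3.2]{elms}.
\item[(E3)] If $3\leq r\leq9$, then by \cite[\S\S3, 5]{elms}
\begin{equation}\label{hc}
2A\sim K_C,\quad g=4r-2,\quad d=4r-3,\quad \gon C=2r.
\end{equation}
\item[(E4)] A smooth linearly normal curve of degree at least $4s-7$ in $\PP^s$, $s\geq2$, has a $(2s-3)$-secant $(s-2)$-plane \cite[Thm.~A]{cm}.
\item[(E5)] $\dim W^1_{\gon C}(C)\leq1$ \cite{fhl}.
\end{itemize}
We call $C$ {\it half-canonical} if \eqref{hc} holds. The next lemma comes from \cite[\S3]{elms}; we include an argument for convenience.

\begin{lemma}\label{dich}
If $r\geq3$, then $C\subset\PP^r$ imposes at least $4r-2$ conditions on quadrics. Either $C$ is half-canonical, or $r\geq10$ and $c\geq4r-6$.
\end{lemma}

\begin{proof}
A quadric of rank at most $4$ through $C$ would give $d\geq2\gon C$, hence both $d\geq4r$ and $d\leq4r-6$. These quadrics form a cone of dimension $4r-2$, which proves the first assertion. In particular $h^0(2A)\geq4r-2$.

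If $h^1(2A)\geq2$, then $c\leq2d-2(4r-3)$, that is $c\geq4r-6$, and $r\geq10$ by (E3). Otherwise Riemann--Roch and (E2) give $h^1(2A)=1$ and $g=2c+4$. There is no $(2r-2)$-secant $(r-2)$-plane, so Castelnuovo's number
\[ \sum_{i=0}^{r-1}\frac{(-1)^i}{r-i}\binom{d-r-i+1}{r-1-i}\binom{d-r-i}{r-1-i}\binom gi \]
vanishes. It is the coefficient of $x^{r-1}$ in
\[ (1-x)^g\,{}_2F_1(c+2,c+3;2;x)=(1-x)\,{}_2F_1(-c,-c-1;2;x). \]
Hence $(c+2-r)(c+3-r)=(r-1)r$, so $c=2r-3$ and \eqref{hc} follows.
\end{proof}

If $A$ is any line bundle of degree $g-1$ and $B$ carries a base-point free pencil, the base-point free pencil trick and Riemann--Roch give
\begin{equation}\label{trick}
h^0(A-B)+h^0(K_C-A-B)\geq2h^0(A)-\deg B.
\end{equation}

\subsection{Abelian and bielliptic surfaces}
From now on $S$ is abelian or bielliptic, $C\subset S$ is smooth of genus at least $4$, and $L=\O_S(C)$. We have $K_S\equiv0$ and $\chi(\O_S)=0$. Effective divisors are nef. If $D^2>0$ and $D.L\geq0$, then $D$ is ample, $h^0(D)=D^2/2$ and $h^1(-D)=0$. Every irreducible curve of square zero is smooth elliptic and supports a fibre of a genus one fibration.

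For a bielliptic surface $S=(E\times F)/G$, with $G$ acting on $E$ by translations, we use Serrano's description \cite{se}. Numerical classes are the pairs $(a,b)\in\ZZ^2$, with $(a,b).(a',b')=ab'+a'b$, and effective classes have $a,b\geq0$. There are two genus one fibrations. One has base $\PP^1$ and fibre class $(\mu,0)$, with $\mu\leq6$. The other has base $E/G$ and fibre class $(0,\nu)$, with $\nu\leq3$. If $G=(\ZZ/3)^2$, then $\mu=\nu=3$. Consequently, for every elliptic curve $E'\subset S$,
\begin{equation}\label{ell}
\gon C\leq2L.E'\ \ (S\text{ abelian}),\qquad \gon C\leq6L.E'\ \ (S\text{ bielliptic}).
\end{equation}

Given an elliptic curve $E_0$ and a basis $\eta_1,\eta_2$ of $\Pic^0(E_0)[3]$, let $E\to E_0$ be the associated cover with group $G=(\ZZ/3)^2$. Let $G$ act diagonally on the Fermat cubic $F$, and put $S(E_0)=(E\times F)/G$. Let $f:Y\to E_0$ be a map from a curve and $\xi\in\Pic Y$. Three sections of $\xi$, $\xi+f^*\eta_1$, $\xi+f^*\eta_2$, with no common zero and with cubes summing to zero, define a lift $Y\to S(E_0)$ of $f$.

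\subsection{Extending linear series to the surface}
A base-point free series $(B,V)$ on $C$ defines the Lazarsfeld--Mukai bundle $\E$, the dual of the kernel of $V\otimes\O_S\to B$ (see \cite{gl}). It satisfies $c_1(\E)=L$, $c_2(\E)=\deg B$, $h^0(\E^*)=0$ and
\begin{equation}\label{lm}
0\to V^*\otimes\O_S\to\E\to L_{|C}-B\to0.
\end{equation}
The first lemma is the standard argument of Reider \cite{re}.

\begin{lemma}\label{pencil}
Suppose $C$ has a base-point free pencil $B$ of degree $b<L^2/4$. Then $L\sim M+N$ with $M-N$ ample, $M.N\leq b$ and $h^0(N)\geq2$. Either $N^2\geq4$, or the map $C\to\PP^1$ factors through a genus one fibration of $S$.
\end{lemma}

\begin{proof}
Bogomolov's theorem gives $0\to M\to\E\to\I_Z\otimes N\to0$ with $M-N$ ample and $M.N\leq b$. By \eqref{lm}, $N$ is effective. So $M$ is ample, and \eqref{lm} gives $B\leq N_{|C}$. As $h^1(-M)=0$, the pencil lifts to a pencil in $|N|$. If $N^2=0$, this is composed with a genus one fibration.
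\end{proof}

\begin{lemma}\label{dec}
If $C$ is exceptional and $L\sim M+N$ with $M,N$ ample of square at least $4$, then $c\leq M.N+1$.
\end{lemma}

\begin{proof}
We may assume $N.L\leq M.L$. For $\alpha\in\Pic^0S$ put $N_\alpha=N+\alpha$. Then $N_{\alpha|C}$ has $h^0=N^2/2=:s+1$ and $h^1=M^2/2$, so it contributes to the Clifford index with value $M.N+2$. Suppose that $c=M.N+2$. By (E2), $(M-N)^2=L^2-4c+8>0$. Thus $M-N$ is ample and $c>N^2>2s$.

Each $N_{\alpha|C}$ computes the Clifford index. Subtracting pairs of points that are not separated, we reach a very ample bundle that still computes it, since no pencil does. By (E4) there is therefore an effective $Z$ of degree $2s-3$ with $N_{\alpha|C}-Z\in W^1_{c+3}(C)$. Such $Z$ form a determinantal locus of dimension at least one. No two of them are linearly equivalent, as $2s-3<\gon C$. By (E5), a whole component of $W^1_{c+3}(C)$ consists of pencils $B\leq N_{\alpha|C}$. There are finitely many components and the condition is closed in $\alpha$. So some pencil $B$ satisfies $B\leq N_{\alpha|C}$ for all $\alpha$.

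The rational function defined by $B$ is then the restriction of $s_\alpha/t_\alpha$, with $s_\alpha,t_\alpha\in H^0(N_\alpha)$. The section $s_\alpha t_\beta-s_\beta t_\alpha$ vanishes on $C$, hence is zero, because $(2N-L).L<0$. So $s_\alpha/t_\alpha$ does not depend on $\alpha$. Let $P$ be its polar divisor and $\Delta=N-P$. Then $\Delta+\alpha$ is effective for all $\alpha$, so $\Delta\not\equiv0$. The bundle $P_{|C}$ contributes to the Clifford index, and $h^0(P)\geq P^2/2$. This gives the contradiction
\[ c\leq P.(L-P)+2=M.N+2-\Delta.(M-N)-\Delta^2<c. \qedhere \]
\end{proof}

\begin{lemma}\label{ext}
Let $C$ be exceptional with $r\geq6$. Suppose $L\sim M+N$ with $M$ ample, $M^2\geq4$ and $A\leq N_{|C}$. After moving an effective divisor from $N$ to $M$, we have $N_{|C}\sim A+W$ with $W\geq0$, where $|\I_W\otimes N|$ has no fixed component and restricts isomorphically onto $|A|$. Moreover $N$ is ample, and $w=\deg W$ satisfies
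\[ N^2\geq2r+2,\qquad N^2-w\leq2r+1,\qquad 4w\leq3N^2-6r+6. \]
\end{lemma}

\begin{proof}
Write $N_{|C}\sim A+W$. Since $M$ is ample, $H^0(\I_W\otimes N)\cong H^0(A)$. Move the fixed part of this system to $M$ and subtract its restriction from $W$. The resulting map $S\dashrightarrow\PP^r$ extends the embedding of $C$. Its image $T$ is a surface, since $S$ cannot dominate $C$. So $N$ is ample and $N^2=2h^0(N)\geq2r+2$. By Lemma \ref{dec}, $N^2-w=d-M.N\leq2r+1$.

Resolve the map by blowing up base points, of multiplicities $m_i\geq1$. This gives a morphism $\varphi:\tilde S\to T$; let $D$ be the pullback of a general hyperplane. The number $w$ is the sum of the $m_i$ at the centres lying on the strict transforms of $C$. Hence
\[ K_{\tilde S}.D=\textstyle\sum m_i\geq w,\qquad \delta:=D^2\leq N^2-w\leq2r+1. \]
If $\varphi$ is not birational, then $\deg T\leq r$. Restricting to a general hyperplane section on a desingularization of $T$, we see that $T$ imposes at most $1+(r+1)+(2r+1)<4r-2$ conditions on quadrics. This contradicts Lemma \ref{dich}.

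So $D$ maps birationally onto a nondegenerate curve of degree $\delta\leq3r-5$ in $\PP^{r-1}$. Castelnuovo's bound gives
\[ \delta+w\leq2g(D)-2\leq2(\delta-r)+2\max\{0,\delta-2r+3\}. \]
This forces $\delta>2r-3$, and then $w\leq3\delta-6r+6\leq3(N^2-w)-6r+6$.
\end{proof}

\section{Plane curves}\label{plane}

\begin{prop}\label{noplane}
No abelian or bielliptic surface contains a curve isomorphic to a smooth plane curve of degree $d\geq7$.
\end{prop}

\begin{proof}
We have $L^2=d(d-3)>4(d-1)$, so Lemma \ref{pencil} applies to the projection from any $p\in C$. If $N^2\geq4$, the Hodge index theorem gives
\[ (M.N)^2\geq M^2N^2\geq4(L^2-2M.N-4). \]
Then $(d+3)^2\geq(M.N+4)^2\geq4d(d-3)$, which is false. So every projection factors through one of the countably many genus one fibrations, and infinitely many factor through the same one. Two distinct points of $C$ in a fibre are then collinear with infinitely many points of $C$, which is absurd.
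\end{proof}

For the examples, let $\omega$ be a primitive cube root of unity. Let $E_\tau$ be the Hesse cubic $x_0^3+x_1^3+x_2^3=3\tau x_0x_1x_2$, with origin $o=(0:1:-1)$. Indices are taken modulo $3$. The translations by $E_\tau[3]$ form the group $G$ generated by $g_1:x_i\mapsto\omega^ix_i$ and $g_2:x_i\mapsto x_{i+1}$.

\begin{prop}\label{sextic}
There are abelian surfaces and bielliptic surfaces containing smooth plane sextics.
\end{prop}

\begin{proof}
By \cite[Thm.~1.4(ii)]{klm}, a general $(1,9)$-polarized abelian surface contains a smooth curve of genus $10$ with a birational $g^2_6$. This is a smooth plane sextic.

Let $F=\mathbb C/\ZZ[\omega]$ and let $\epsilon\neq0$ be a point fixed by $\omega$. Let $g_1,g_2$ act on $F$ by $z\mapsto z+\epsilon$ and $z\mapsto\omega z$, and put $S=(E_\tau\times F)/G$. Choose $\delta\in F[3]\setminus\langle\epsilon\rangle$ and a general $v\in F$. The divisors $v+i\delta+\langle\epsilon\rangle$ are defined by a basis $y_0,y_1,y_2$ of $g_1$-eigensections of a line bundle of degree $3$. Replacing $\delta$ by $-\delta$ if necessary, the products $x_iy_i$ have the same character. They descend to sections of a line bundle $\Lambda$ on $(E_\tau\times F)/\langle g_1\rangle$, with $\Lambda^2=6$.

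The direct image $\E$ of $\Lambda$ on $S$ has rank $3$, $c_1^2=18$, $\chi=3$ and $h^0(\E^*)=0$. So $c_2(\E)=6$. Let $C$ be the degeneracy divisor of $\O_S^3\to\E$. On $E_\tau\times F$ its equation is
\[ \det\big(x_{i+j}\,y_i(\omega^jz)\big)=x_0x_1x_2\,\alpha-\sum_ix_i^3\beta_i=\sum_ix_i^3\Big(\frac{\alpha}{3\tau}-\beta_i\Big), \]
where $\alpha=\sum_i\prod_jy_{i+j}(\omega^jz)$ and $\beta_i=\prod_jy_{i-j}(\omega^jz)$. As $v$ is general, the $27$ zeros of $\beta_0\beta_1\beta_2$ are distinct.

We claim that $C$ is smooth for large $\tau$. The functions $X_i=x_i^3$ embed the \'etale quotient $E_\tau/\langle g_1\rangle$ as the cubic $(\sum X_i)^3=27\tau^3X_0X_1X_2$. A limit $(X,z)$ of singular points as $\tau\to\infty$ satisfies
\[ X_0X_1X_2=0,\qquad \textstyle\sum X_i\beta_i(z)=\sum X_i\beta_i'(z)=0. \]
If $X$ is a vertex of the triangle, some $\beta_i$ has a double zero. Otherwise $(\beta_i(z))$ is a multiple of the gradient of $X_0X_1X_2$, so two of the $\beta_i$ vanish at $z$. Both are impossible, which proves the claim.

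Thus $C$ has genus $10$, and the cokernel of $\E^*\to\O_S^3$ is a line bundle of degree $6$ with $h^0\geq3$. Both fibrations of $S$ have degree $9$ on $C$. In Lemma \ref{pencil}, $N^2\geq4$ implies $M.N>4$. So $\gon C\geq5$, and $C$ is exceptional with $c=2$. By (E1) and (E2) it is a plane sextic.
\end{proof}

The next construction uses the known description of genus two triple covers of elliptic curves by pairs of Hesse cubics (cf.\ \cite[Appendix]{bhls}).

\begin{prop}\label{quintic}
There is a bielliptic surface containing a smooth plane quintic.
\end{prop}

\begin{proof}
For real $s>1$ put $\tau'=(s^3+2)/(3s)>1$ and $\tau=-1-\tau'$. Let $G$ act on $E_\tau\times E_{\tau'}$, as above on the coordinates $x$ and by the dual action on the coordinates $y$. The divisor $\sum x_iy_i=0$ descends to a curve $Y$ with $Y^2=2$ on the abelian surface $J=(E_\tau\times E_{\tau'})/G$. The projections $f:Y\to E_0:=E_\tau/G$ and $f':Y\to E_{\tau'}/G$ are finite of degree $3$.

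{\bf Step 1: $Y$ is smooth and embeds in $S(E_0)$.}
Choose $x\in E_\tau$ with $x_0^2x_1+x_1^2x_2+x_2^2x_0=0$. Its coordinates are nonzero, and the numbers $u_i=x_{i+1}/x_i$ have sum zero. Put $y=(1/x_0:\omega/x_1:\omega^2/x_2)$. Then
\[ \frac{\sum x_i^3}{x_0x_1x_2}+\frac{\sum y_i^3}{y_0y_1y_2}+3=\Big(\sum u_i\Big)\Big(\sum u_i^{-1}\Big)=0, \]
so $y\in E_{\tau'}$. The line $y$ contains $x$, $(x_0:\omega x_1:\omega^2x_2)$ and $(x_1:\omega^2x_2:\omega x_0)$. We obtain distinct points $p_1,p_2,p_3\in Y$ in a common fibre of $f$ and of $f'$, whose differences generate $E_\tau[3]\subset J$.

If $Y$ were singular, it would be a union of two elliptic curves meeting once. The fibre classes of the two projections of $J$ add up to $3Y$, so on each component $f$ or $f'$ would have degree one. This is impossible, as two of the $p_i$ lie on the same component.

So $Y$ is smooth of genus $2$ with Jacobian $J$. The map $f^*$ identifies $\Pic^0E_0$ with $E_\tau$, the complement of $E_{\tau'}$ in $J$. Thus $p_2-p_1\sim f^*\eta_1$ and $p_3-p_1\sim f^*\eta_2$ for a basis $\eta_1,\eta_2$ of the $3$-torsion. As $h^0(3p_1)=2$, suitably scaled sections defining the $p_i$ have cubes summing to zero. The resulting map $Y\to S(E_0)$ has degree $3$ over both bases, so its image cycle has class $(1,1)$. This class is primitive of arithmetic genus $2$, so the map is an embedding.

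{\bf Step 2: the choice of $s$.}
The point $(s:1:1)$ lies on $E_{\tau'}$, and the corresponding line meets $E_\tau$ in $o,t,-t$. We claim that $t$ has order $5$ for some $s$. Put $l=-\tau$ and $X=-(x_1+x_2)/x_0$, so that $X(t)=s$. On $E_\tau$ we have
\[ \Big(\frac{x_1-x_2}{x_0}\Big)^2=\frac{4+X^2(3l-X)}{3(X+l)}. \]
Let $X_*>3l$ be the unique real root of the numerator. Then $E_\tau(\mathbb R)\cong\mathbb R/\ZZ$, and $t$ corresponds to $\pm\theta(s)/2$, where
\[ \theta(s)=\frac{I(s)}{I(X_*)},\qquad I(u)=\int_{-l}^u\frac{\sqrt3\,l\,dX}{\sqrt{(X+l)(4+X^2(3l-X))}}. \]
The function $\theta$ is continuous for $s\geq1$. At $s=1$ the point $t$ is a flex, so $\theta(1)=2/3$.

As $s\to\infty$ we have $l/s^2\to1/3$. For $|X|\leq l/2$ the integrand is $(1+O(|X|/l))(X^2+\frac4{3l})^{-1/2}$, and the remaining range contributes $O(1)$. So $I(s)=\frac52\log l+O(1)$ and $I(X_*)=3\log l+O(1)$, and $\theta(s)\to5/6$. Hence $\theta(s)=4/5$ for some $s>1$, as claimed.

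{\bf Step 3: the quintic.}
Let $E_1\to E_0$ be the \'etale cover of degree $5$ defined by $t\in\Pic^0E_0$. The surface $S(E_0)\times_{E_0}E_1$ is bielliptic, and the preimage $C$ of $Y$ is smooth and connected of genus $6$. Let $p\in Y$ be the image of $(o,(s:1:1))$. The three classes $p$, $p+t$, $p-t$ are effective, so the pullback of $\O_Y(p)$ has degree $5$ and $h^0\geq3$. As a triple cover of $E_1$, the curve $C$ is not hyperelliptic, by the Castelnuovo--Severi inequality. So its $g^2_5$ is base-point free and embeds it as a plane quintic.
\end{proof}

\section{Curves of Clifford dimensions $3$ and $4$}\label{low}

Let $S$ be abelian, let $X=\Pic^0S$, and let $P_x\in\Pic^0X$ correspond to $x\in S$. We recall from \cite{mu} that the Fourier--Mukai transforms between $S$ and $X$ are equivalences, with composite $(-1)^*[-2]$. They send a Chern character $(\rho,D,\chi)$ to $(\chi,-\hat D,\rho)$, where $D\mapsto\hat D$ is an isometry of N\'eron--Severi groups preserving ampleness. We set $H=\hat L$.

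We also use the following fact \cite[\S4.7]{bl}.
\begin{itemize}
\item[(S)] On a symmetric line bundle of square $\equiv2\pmod4$, a linearization of $-1$ acts with one sign at ten of the $2$-torsion points and with the other sign at six. In particular, a symmetric divisor in such a class has odd multiplicity at six or ten of them.
\end{itemize}

\begin{prop}\label{exab}
Let $r\in\{2,3,4\}$, and let $S$ be an abelian surface whose N\'eron--Severi group is generated by an ample class $L$ with $L^2=8r-6$. Then $S$ contains a smooth curve of genus $4r-2$ and Clifford dimension $r$.
\end{prop}

\begin{proof}
Represent $H$ by a symmetric line bundle. By (S) and the holomorphic Lefschetz formula, $-1$ has trace $\pm1$ on $H^0(H)$, so it has an eigenspace of dimension $2r-1$. Choose a $2$-torsion point at which its sections are locally functions of the same parity as $r+1$. Vanishing there to order $r+1$ imposes at most $\lfloor(r+1)^2/4\rfloor=2r-2$ conditions. After a translation we obtain a divisor $\Theta\equiv H$ with $\mult_0\Theta\geq r+1$. It is integral, since $H$ generates the N\'eron--Severi group.

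Let $j:Y\to X$ be the normalization of $\Theta$, and let $\Lambda\in\Pic^{g(Y)-1}Y$ be general. Let $C\subset S$ be the pullback of the theta divisor under $x\mapsto\Lambda+j^*P_x$. The singular locus of the theta divisor has codimension at least $3$ in $\Pic^{g(Y)-1}Y$. By Kleiman's transversality theorem, $C$ is a smooth curve and $h^1(\Lambda+j^*P_x)=1$ for all $x\in C$. So the transform of $j_*\Lambda$ is a line bundle $A$ on $C$, placed in degree one, with $C\equiv L$ and $\chi(A)=0$. Thus $g=4r-2$ and $\deg A=4r-3$. By inversion and base change,
\[ h^0(A)=h^1(A)=\dim\big(j_*\Lambda\otimes\mathbb C(0)\big)=\mult_0\Theta\geq r+1. \]
Hence $\Cliff C\leq2r-3$.

As $L$ is indecomposable, Lemma \ref{pencil} gives $\gon C\geq L^2/4$, so $\gon C\geq2r-1$. If $B$ were a pencil of degree $2r-1$, then by \eqref{trick} one of $A-B$ and $K_C-A-B$ would move, although they have degree $2r-2$. So $\gon C\geq2r$, and $C$ is exceptional with $c=2r-3$. By (E1)--(E3), these values of $g$ and $c$ force the Clifford dimension to be $r$.
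\end{proof}

\begin{prop}\label{exbi}
Every surface $S(E_0)$ contains a smooth complete intersection of two cubics.
\end{prop}

\begin{proof}
Take $\xi\in\Pic^3E_0$ and general sections $s_i\in H^0(\xi+\eta_i)$, $i=1,2$. They have no common zero, and $s_1^3+s_2^3\in H^0(3\xi)$ has simple zeros. So the curve $C$ given by $z^3+s_1^3+s_2^3=0$ in the total space of $\xi$ is smooth. It is the intersection of a cubic surface with the cone over the plane model of $E_0$ given by $\xi$. The sections $z,s_1,s_2$ define a map $C\to S(E_0)$ over $E_0$. This is an embedding: after pulling back to $E$, the ratio $z/s_i$ is a fibre coordinate on $\xi$ wherever $s_i\neq0$.
\end{proof}

\section{Half-canonical curves of higher Clifford dimensions}\label{half}

In this section $C\subset S$ is exceptional and satisfies \eqref{hc}, so $L^2=8r-6$. By \eqref{trick},
\begin{equation}\label{below}
B\leq A\quad\text{for every base-point free pencil $B$ of degree at most }2r+1.
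\end{equation}

\subsection{Bielliptic surfaces}

\begin{prop}\label{nobi}
If $S$ is bielliptic, then $r\leq3$.
\end{prop}

\begin{proof}
Assume $r\geq4$ and write $L\equiv(a,b)$, so $ab=4r-3$. The two fibrations give $2r\leq6\min\{a,b\}$, whence $a,b\geq3$. The rest of the argument is symmetric in the two coordinates, so let $a\geq b$.

A line bundle $M\equiv(2,1)$ has two sections. Therefore $a+2b\geq2r$, that is $(a-4)(b-2)\leq5$. As $ab\equiv1\pmod4$ and $ab\geq13$, we get $(a,b,r)=(7,3,6)$ or $(5,5,7)$. In both cases $M.L=2r+1$.

The pencil $|M|$ has no fixed component, since every curve has degree at least $3$ on $L$. Translating it by a general element of $E$, which acts on $S=(E\times F)/G$, we may assume that no base point lies on $C$. Then \eqref{below} gives $M_{|C}\leq A\sim K_C-A$, so $A\leq(L+K_S-M)_{|C}$.

Lemma \ref{ext} now gives $N\equiv(x,y)$ with $x\leq a-2$, $y\leq b-1$ and $xy\geq r+1$, and $w=N.L-4r+3$. For $r=6$ we find $(N^2,w)=(20,8)$ or $(16,5)$. For $r=7$ we find $(24,10)$, $(18,5)$ or $(16,5)$. Each pair violates $4w\leq3N^2-6r+6$.
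\end{proof}

\subsection{Abelian surfaces: the general twist has no sections}
Let $S$ be abelian, with the notation of Section \ref{low}. Every elliptic curve through $0\in X$ is $E'=\Pic^0(S/E)$ for an elliptic curve $E\subset S$, and $H.E'=L.E\geq r$ by \eqref{ell}. Any other irreducible curve $Y\subset X$, of multiplicity $m>0$ at $0$, has geometric genus at least $2$, so
\begin{equation}\label{genus}
Y^2\geq m^2-m+2\geq\tfrac78m^2.
\end{equation}
As in \cite[Appendix]{ba}, the Hodge index theorem then gives, for every effective $\Gamma$ and every ample $N$ on $X$,
\begin{equation}\label{sesh}
H.\Gamma\geq\min\Big\{r,\sqrt{7r-\tfrac{21}4}\Big\}\mult_0\Gamma,\qquad N.\Gamma\geq\mult_0\Gamma.
\end{equation}
The minimum equals $5$ for $r=5$ and is at least $6$ for $r\geq6$.

Suppose $\Lambda\in\Pic^{g-1}C$ has $h^0(\Lambda+\alpha)=0$ for general $\alpha\in X$. We denote by $\Theta(\Lambda)$ the pullback of the theta divisor under $\alpha\mapsto\Lambda+\alpha$. It is the Fitting divisor of the transform of $\Lambda$. It has class $H$, and its multiplicity at $\alpha$ is at least $h^0(\Lambda+\alpha)$.

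\begin{prop}\label{vanishing}
If $r\geq5$, then $h^0(A+\alpha)=0$ for general $\alpha\in X$.
\end{prop}

\noindent{\it Proof.} Suppose that the general value $k$ of $h^0(A+\alpha)$ is positive. Let $\A$ be the family of the bundles $A+\alpha$ on $C\times X$, given by the Poincar\'e bundle, and let $\pi$ be the projection to $X$. For a reduced divisor $\Sigma$ of large degree, $\pi_*\A$ is the kernel of a map of vector bundles
\[ \F_0=\pi_*\A(\Sigma)\longrightarrow\F_1=\textstyle\bigoplus_{q\in\Sigma}P_q. \]
So it is locally free of rank $k$. Let $\R$ be its dual, put $N=c_1(\R)$, and let $\Q\subset\R$ be the image of $\F_0^*$. Then $\R/\Q$ has finite length $\ell$. Evaluation at $q\in C\setminus\Sigma$ gives $u_q:P_q^{-1}\to\Q$, and any infinite set of these maps generates $\Q$.

For a general effective divisor $p=p_1+\dots+p_k$, let $D_p\equiv N$ be the zero divisor of $u_{p_1}\wedge\dots\wedge u_{p_k}$, and put $e=\mult_0D_p$. No curve is contained in all the $D_p$. Their local equations generate the zeroth Fitting ideal of $\R/\Q$ at $0$, which contains $\mathfrak m_0^\ell$. Hence $e\leq\ell$.

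Let $p,q$ be general of degree $k$. For general $\alpha$ we have $h^0(A-\alpha-q)=0$, so $H^0(A+\alpha+q)=H^0(A+\alpha)$ and $h^0(A+\alpha+q-p)=0$. Thus $\Theta=\Theta(A+q-p)$ is defined.

The cokernel of $\pi_*\A\to\bigoplus P_{p_i}$ is a torsion subsheaf of $R^1\pi_*\A(-p)$ with divisor $D_p$. The kernel of $R^1\pi_*\A(-p)\to R^1\pi_*\A(q-p)$ is the torsion free sheaf $\bigoplus P_{q_i}$. So this cokernel injects into $R^1\pi_*\A(q-p)$, and $\Theta$ contains $D_p$. By Serre duality $\Theta=(-1)^*\Theta(A+p-q)$, so $\Theta$ also contains $(-1)^*D_q$. These two divisors have no common component. Let $\Gamma$ be the residual divisor and $m=\mult_0\Gamma$. Then
\begin{equation}\label{split}
H\equiv2N+\Gamma,\qquad r+1-k\leq\mult_0\Theta=2e+m.
\end{equation}
Since $\Gamma^2\equiv H^2\equiv2\pmod4$, the effective divisor $\Gamma$ is ample.

\begin{claim}\label{chi}
Let $\R'\subsetneq\R$ be a saturated subsheaf, possibly zero. Assume that $\Hom(\R',P)=0$ for general $P\in\Pic^0X$, and that $c_1(\R')$ has nonnegative degree on some ample class. Then the image $\Q''$ of $\Q$ in $\R/\R'$ has $\chi(\Q'')\geq1$.
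\end{claim}

\begin{proof}
Let $P$ be general and let $\mathcal J$ be the kernel of $\F_0^*\to\Q''$. It is an extension of $\Q\cap\R'$ by the saturation of the image of $\F_1^*$. Neither of these maps nontrivially to $P^{-1}$, so $h^2(\mathcal J\otimes P)=0$. As $\F_0$ is the transform of a sheaf supported on $C$, the bundle $\F_0^*\otimes P$ has no cohomology. Hence $h^1(\Q''\otimes P)=0$. Also $h^2(\Q''\otimes P_x)=0$ for all but finitely many $x$, since finitely many $u_q$ generate $\Q''$. So $\chi(\Q'')\geq0$.

If $\chi(\Q'')=0$, then outside a finite set the locus of $x\in S$ with $h^0(\Q''\otimes P_x)>0$ is a determinantal divisor, of class dual to $c_1(\Q'')$. The sections $u_q$ show that it contains $C$. Thus $c_1(\Q'')-H\equiv-c_1(\R')-N-\Gamma$ is nef, against the assumption on $c_1(\R')$.
\end{proof}

\begin{claim}\label{mult}
$N^2\geq e^2+e+2$. In particular $N$ is ample.
\end{claim}

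\begin{proof}
Let $\R'$ be the saturation of the subsheaf generated by $u_{p_1},\dots,u_{p_{k-1}}$. Then $D_p=D_0+D_1$, where $D_0\equiv c_1(\R')$ is the degeneracy divisor of these maps in $\R'$, and $D_1$ is defined by the image of $u_{p_k}$ in $\Q''=\I_Z\otimes N_1$. Let $e_i=\mult_0D_i$. Since the $u_{p_k}$ generate $\Q''$ as $p_k$ varies, $\I_Z\subset\mathfrak m_0^{e_1}$. Claim \ref{chi} gives $D_1^2\geq e_1^2+e_1+2$. Intersecting the divisors $D_0$ for two general choices of $p$ gives $D_0^2\geq e_0^2$. By the Hodge index theorem $D_0.D_1\geq e_0(e_1+\frac12)$, and the claim follows.
\end{proof}

\begin{claim}\label{kappa}
Put $n=N^2/2$ and $\kappa=k+2e-n$. Then $\kappa\leq2$, and equality implies $e\geq2$.
\end{claim}

\begin{proof}
If $k\leq n/2$, Claim \ref{mult} gives $\kappa\leq2e-(e^2+e+2)/4$. This is at most $5/2$, and at most $1$ if $e\leq1$.

Suppose $k>n/2$. Let the Harder--Narasimhan factors of $\R$ with respect to $N$ have ranks $k_i$, degrees $x_iN^2$ and Euler characteristics $\chi_i$, where $i=0$ is the quotient of least slope. Then $\sum x_i=1$, and $x_0\geq0$ because the $u_q$ generically generate $\R$. Claim \ref{chi} gives $\chi_0\geq1$ and $\chi(\Q)\geq1$. Bogomolov's inequality and the Hodge index theorem give $k_i\chi_i\leq nx_i^2$. So $x_0>0$ and
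\[ k\leq k_0/x_0\leq nx_0/\chi_0. \]
Therefore $\chi_0=1$ and $x_0>1/2$. It follows that
\[ e\leq\ell=\chi(\R)-\chi(\Q)\leq\textstyle\sum_{i\neq0}\chi_i\leq n(1-x_0)^2, \]
and $k+2e\leq n\big(x_0+2(1-x_0)^2\big)\leq n$.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{vanishing}]
Since $8(r+1)=H^2+14$, formula \eqref{split} yields
\begin{equation}\label{fin}
(H+2N).\Gamma=4N.\Gamma+\Gamma^2\leq8m+8\kappa-14.
\end{equation}
Suppose $\kappa\leq1$. If $r\geq6$, the left side is at least $8m$ by \eqref{sesh}, a contradiction. If $r=5$, it is at least $7m$, so $m\geq6$ and $H.\Gamma\geq30$. But $H.\Gamma=34-2H.N\leq34-2\sqrt{68}$.

So $\kappa=2$, $e\geq2$ and $N^2\geq8$. Intersecting $\Gamma$ with a further general $D_{p'}$ gives $N.\Gamma\geq2m$. By \eqref{sesh} and \eqref{fin}, $9m\leq8m+2$, so $m\leq2$. The Hodge index theorem gives $N.\Gamma\geq4$, so \eqref{fin} forces $m=2$, $N.\Gamma=4$, $\Gamma^2=2$ and $N^2=8$. Then $H^2=50$, $r=7$ and $H.\Gamma=10<6m$, contradicting \eqref{sesh}.
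\end{proof}

\subsection{Abelian surfaces: the multiple point}

\begin{prop}\label{noab}
If $S$ is abelian, then $r\leq4$.
\end{prop}

\begin{proof}
Assume $r\geq5$. By Proposition \ref{vanishing} the divisor $\Theta=\Theta(A)$ is defined, and $\mult_0\Theta\geq r+1$.

{\bf Step 1: $L.E\geq r+1$ for every elliptic curve $E\subset S$.}
Otherwise $f:S\to S/E$ has degree $r$ on $C$. By \eqref{below}, every line bundle of degree $2$ on $S/E$ maps nontrivially to $f_*A$. So $f_*A$ has a semistable direct summand $F$ of slope greater than $2$. Then $h^0(A+\alpha)\geq\deg F$ for all $\alpha\in E'=\Pic^0(S/E)$, so $\Theta-(\deg F)E'$ is effective. Its square is $8r-6-2r\deg F$, whence $\deg F\leq3$. Thus $F$ is a line bundle of degree $3$.

Now $(f^*F)_{|C}\leq A$ gives $A\leq M_{|C}$ for $M=L-f^*F$. The bundle $M$ is ample with $M^2=2r-6$. We reach the contradiction
\[ r+1\leq h^0(M_{|C})\leq h^0(M)+h^1(-f^*F)=(r-3)+3. \]

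{\bf Step 2: $r=5$.}
Some component $Y$ of $\Theta$, of multiplicity $m>0$ at $0$, has $H.Y/m\leq(8r-6)/(r+1)<r+1$. By Step 1 it is not elliptic. So \eqref{genus} and the Hodge index theorem give $7(r+1)^2\leq8(8r-6)$, that is $r=5$. We then have
\begin{equation}\label{five}
H.Y\leq\tfrac{17}3m,\qquad m^2-m+2\leq Y^2\leq\tfrac{17}{18}m^2,\qquad Y^2\leq H^2=34.
\end{equation}

{\bf Step 3: the curve $Y$.}
We pass to the Kummer surface, as in \cite[Appendix]{ba}. Since $Y^2<m^2$, we have $Y=(-1)^*Y$. Let $m_i$ be its multiplicities at the sixteen $2$-torsion points. Its image on the smooth Kummer surface of $X$ is irreducible, of square $\frac12(Y^2-\sum m_i^2)\geq-2$. If $Y^2\equiv2\pmod4$, then (S) gives $Y^2\geq m^2+1$, which is false. So $4$ divides $Y^2$, and \eqref{five} leaves $(m,Y^2)=(3,8)$ or $(6,32)$.

Put $Y'=\Theta-Y$, which is nonzero. In the second case $H.Y\geq33$, so $H.Y'\leq1$. This contradicts \eqref{sesh} after a translation. In the first case $H.Y=H.Y'=17$ and $Y.Y'=9$. The curve $Y$ is not a component of $Y'$, for otherwise $Y'=Y$ and $Y.Y'=8$. Hence $\mult_0Y'=3$, and the strict transforms of $Y$ and $Y'$ under the blow-up $\sigma$ of $0$ are disjoint.

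{\bf Step 4: the transform decomposes.}
Let $\F=R^1\pi_*\A$ be the transform of $A$. Near $0$ it is the cokernel of a $6\times6$ matrix with entries in $\mathfrak m_0$, whose determinant has order exactly $6$. Let $\mathfrak e$ be the exceptional curve. Dividing the matrix by the equation of $\mathfrak e$ gives, over a neighbourhood of $0$,
\[ 0\to\O(\mathfrak e)^6\to\O^6\to\tilde\F\to0. \]
Extend $\tilde\F$ by $\F$ away from $\mathfrak e$. Its support is the strict transform of $\Theta$, which is disconnected. Since $\sigma_*\O(\mathfrak e)=\O$ and $R^1\sigma_*\O(\mathfrak e)=0$, we have $\F=\sigma_*\tilde\F$. So $\F$ is decomposable. This is impossible, as $A$ is indecomposable and the transform is an equivalence.
\end{proof}

\section{Curves that are not half-canonical}\label{high}

\begin{prop}\label{nohigh}
An exceptional curve with $r\geq3$ on an abelian or bielliptic surface is half-canonical.
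\end{prop}

\noindent{\it Proof.} Suppose not, and put $\lambda=L^2$. By Lemma \ref{dich} and (E2),
\begin{equation}\label{num}
r\geq10,\quad 34\leq c\leq\tfrac\lambda4-1,\quad \lambda\geq140,\quad 2d\leq3c+6,\quad \lambda-2d\geq\tfrac\lambda4-3.
\end{equation}
Let $\E$ be the Lazarsfeld--Mukai bundle of $A$. Let $\E_1$ be its maximal destabilizing subsheaf with respect to $L$, of rank $\rho$, determinant $M$ and slope $t\lambda$. Put $\Q=\E/\E_1$ and $N=L-M$. By \eqref{lm}, all Harder--Narasimhan slopes of $\E$ lie in $[0,t\lambda]$. Bogomolov's inequality and the Hodge index theorem, applied to the factors, give
\begin{equation}\label{hn}
\lambda-2d=2\operatorname{ch}_2(\E)\leq M^2/\rho+t(1-\rho t)\lambda\leq t\lambda.
\end{equation}
Hence $t>1/5$, $\rho\leq4$, $M.L\geq\rho(\frac\lambda4-3)>0$ and $N.L\leq2d$.

The next claim adapts the Clifford-type estimates of \cite{gl} and \cite[Prop.~3.2]{kn1}.

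\begin{claim}\label{cliffq}
$N$ is ample, $N^2\geq4$ and $c_2(\Q)\geq2(r-\rho)$.
\end{claim}

\begin{proof}
The bundle $\R=\Q^{**}$ has rank $n=r+1-\rho\geq7$ and $h^0(\R^*)=0$. It is generated by $H^0(A)^*$ off $C$, hence off a finite set, since $N-L$ is not effective. So it defines a nonconstant rational map to a Grassmannian.

Suppose the image is a curve. Off a finite set, $\R$ is then the pullback of a globally generated bundle $\R_0$ on a curve of genus at most one, with $h^0(\R_0^*)=0$. From $0\to\O^{n-1}\to\R_0\to\det\R_0\to0$ we get $\deg\R_0\geq n-1\geq6$. The curve $C$ either lies in a fibre or covers the base, so the fibres have degree at least $(c+3)/2$ on $L$. Then $N.L\geq3(c+3)>2d$, a contradiction.

So the image is a surface, $N$ is ample and $N^2\geq4$. By Bertini's theorem on a resolution of the map, $n$ general sections from $H^0(A)^*$ degenerate along an integral curve $D\in|N|$. The cokernels of $\R^*\to\O_S^n$ and of $\O_S^n\to\R$ are torsion free of rank one on $D$, of degrees $c_2(\R)$ and $N^2-c_2(\R)$. The first has at least $n$ sections. The second has a section, so $c_2(\R)\leq2p_a(D)-2$. Clifford's theorem for integral curves \cite[Appendix]{eks}, or Riemann--Roch in the nonspecial case, gives $c_2(\Q)\geq c_2(\R)\geq2(n-1)$.
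\end{proof}

\begin{claim}\label{rankone}
$M$ is ample, $M^2\geq4$ and $A\leq N_{|C}$.
\end{claim}

\begin{proof}
From $d=c_2(\E_1)+M.N+c_2(\Q)$, Bogomolov's inequality and Claim \ref{cliffq}, we get
\begin{equation}\label{star}
c+2\rho\geq\frac{\rho-1}{2\rho}M^2+M.N=M.L-\frac{\rho+1}{2\rho}M^2.
\end{equation}
If $\rho\geq2$, this and \eqref{num} give $M^2\geq(\rho-1)\frac\lambda4-5\rho+1\geq30\rho-34$. So $M$ is ample, and $M.N\geq c-1$ by Lemma \ref{dec}. Then \eqref{star} gives $M^2\leq8\rho+4$, a contradiction. Hence $\rho=1$ and $\E_1=M$.

If $M^2\leq2$, then \eqref{star} gives $t\lambda\leq\frac\lambda4+3$. Now \eqref{hn} gives $\frac\lambda4-3\leq2+\frac{3\lambda}{16}+\frac32$, that is $\lambda\leq104$, against \eqref{num}. So $M^2\geq4$ and $M$ is ample. By \eqref{lm}, the map $M\to L_{|C}-A$ is nonzero, so $A\leq N_{|C}$.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{nohigh}]
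Apply Lemma \ref{ext}, keeping the notation of its proof. Its inequalities give $w\leq9$. The scheme $W$ imposes $j=N^2/2-r-1\leq(w-1)/2$ conditions on $|N|$. So it contains a minimal subscheme $W'$ that fails to impose independent conditions, of length $\ell\leq j+1\leq5$. Note that
\[ N^2=2r+2+2j\geq20+2\ell\geq4\ell+1. \]
Under these conditions the theorem of Beltrametti and Sommese \cite[Thm.~2.1]{bs} provides an effective divisor $\Delta\supset W'$ with
\[ N.\Delta-\ell\leq\Delta^2<N.\Delta/2<\ell. \]
If $\Delta^2>0$, the Hodge index theorem gives $20+2\ell\leq(\Delta^2+\ell)^2/\Delta^2\leq(\ell+2)^2/2$, which fails for $\ell\leq5$. So $\Delta^2=0$ and $N.\Delta\leq\ell$. A general member of $|\I_W\otimes N|$ therefore meets $\Delta$ exactly in $W'$.

Let $E$ be a component of $\Delta$. It is an elliptic curve, and $\varphi$ contracts its strict transform $\tilde E$. So at most $N.E\leq5$ of the centres of blow-up lie on the strict transforms of $E$. As $\varphi$ embeds the strict transform $\tilde C$ of $C$, we also have $\tilde E.\tilde C\leq1$. Thus $L.E\leq6$, and \eqref{ell} gives $c+3\leq36$. This contradicts \eqref{num}.
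\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For Enriques surfaces see \cite{kl}. Let $C$ be exceptional on an abelian or bielliptic surface. If $r=2$, it is a plane quintic or sextic by Proposition \ref{noplane}. If $r\geq3$, it is half-canonical by Proposition \ref{nohigh}. Then $r=3$ in the bielliptic case by Proposition \ref{nobi}, and $r\leq4$ in the abelian case by Proposition \ref{noab}. All the types claimed occur, by Propositions \ref{sextic}, \ref{quintic}, \ref{exab} and \ref{exbi}.
\end{proof}

\end{document}
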